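# A short proof of Hansen's theorem on multivariate operator means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen associated a multivariate mean of positive definite matrices with a strictly decreasing analytic function $g$ vanishing at $1$. For operator convex or operator concave $g$, he proved that this mean is congruence invariant and lies, respectively, below or above the arithmetic mean. The main difficulty is uniqueness for the defining equation, which he obtained from majorization and strict geodesic convexity. We prove uniqueness by subtracting the equations for two solutions $X,Y$, multiplying by $I-X^{-1}Y$, and taking the trace. The whole theorem, including existence of the mean, then follows from the spectral theorem and elementary calculus. Analyticity is not needed, and ordinary convexity or concavity of $g$ suffices.

## 1. The theorem

Let $\mathbb P$ be the set of positive definite complex $n\times n$ matrices. Let $A_1,\dots,A_k\in\mathbb P$, and let $\omega=(\omega_1,\dots,\omega_k)$ be a probability vector. Throughout, $g:(0,\infty)\to\mathbb R$ is **continuous and strictly decreasing, with $g(1)=0$**. Put

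$$
f(t)=-\int_1^t g(s)\,\frac{ds}{s},
\qquad
F(X)=\sum_{i=1}^k\omega_i\operatorname{Tr}f\bigl(X^{-1/2}A_iX^{-1/2}\bigr),
$$

so that $g(t)=-tf'(t)$. Consider the equation

$$
\sum_{i=1}^k\omega_i\,X^{1/2}g\bigl(X^{-1/2}A_iX^{-1/2}\bigr)X^{1/2}=0,
\qquad X\in\mathbb P. \tag{1}
$$

**Theorem.**

**(a)** *The function $F$ has exactly one minimizer $X_g(\omega;A_1,\dots,A_k)$ in $\mathbb P$, and this minimizer is the only solution of (1).*

**(b)** *For every invertible matrix $C$,*

$$
X_g(\omega;C^*A_1C,\dots,C^*A_kC)=C^*X_g(\omega;A_1,\dots,A_k)\,C.
$$

**(c)** *If $g$ is convex, then*

$$
X_g(\omega;A_1,\dots,A_k)\le\omega_1A_1+\dots+\omega_kA_k.
$$

*If $g$ is concave, the reverse inequality holds.*

Hansen's main theorem [3, Theorem 4.1] consists of (b) and (c) for real analytic $g$ that is operator convex or operator concave. Such functions are convex or concave in the ordinary sense, so the statement above contains his. Part (a) is the construction of the mean on which his theorem rests. He states it for real analytic $g$, provided that $F$ is bounded below.

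## 2. Earlier proofs and what is new

For $g=-\log$, the mean is the Karcher mean, studied by Moakher [5] and by Bhatia and Holbrook [2]. I know of three approaches to more general $g$.

- **Pálfia [6]** treats operator monotone $-g$, also in infinite dimensions. He uses integral representations, a Riemannian Hessian computation, and contractions in the Thompson metric. This covers the operator convex half of Hansen's theorem, but not the operator concave half.

- **Hansen [3]** proves that $F$ is strictly geodesically convex. He uses the Ando–Hiai log-majorization [1], the Li–Poon theorem on completely positive maps [4], a Kraus representation, Jensen's trace inequality, and the convexity of trace functions.

- **Sra and Hosseini [8, §2.1]** had earlier proved the non-strict geodesic convexity of such trace functions. They use a log-majorization for the matrix geometric mean, obtained with antisymmetric tensor powers, and the Hardy–Littlewood–Pólya inequality. Tyler and Yi [10, Theorem 3.1] characterize strict geodesic convexity for orthogonally invariant functions of real matrices. Arguments of this kind can replace the middle of Hansen's proof, and give the shortest earlier route to the full theorem that I know.

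**What is new** is a direct algebraic proof of uniqueness. It compares two solutions without joining them by a path. It uses no geodesics, geometric means, majorization, or derivatives, and strictness is visible in the same formula that gives the inequality. The remaining parts need only one first derivative and a supporting line. As a by-product, the hypotheses of Hansen's theorem are weakened as stated above.

Two ingredients are borrowed, and both are proved below. Formula (4) is the usual computation behind the generalized Klein inequality; see [7] and [9, Proposition 8.3.5]. The supporting-line argument in (c) was used for operator monotone $-g$ by Yamazaki [11, §4], based on scalar bounds in [6]. I have not found the uniqueness argument in the literature.

## 3. Proof of the theorem

If $M$ is diagonalizable with positive eigenvalues, then $\varphi(M)$ is defined, for any function $\varphi$ on $(0,\infty)$, by applying $\varphi$ to the eigenvalues. Thus $\varphi(SMS^{-1})=S\varphi(M)S^{-1}$. For $A,X\in\mathbb P$ we have

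$$
X^{-1}A=X^{-1/2}\bigl(X^{-1/2}AX^{-1/2}\bigr)X^{1/2}
=A^{-1/2}\bigl(A^{1/2}X^{-1}A^{1/2}\bigr)A^{1/2}. \tag{2}
$$

By the first equality, multiplying (1) on the left by $X^{-1}$ gives the equivalent equation

$$
\sum_i\omega_i\,g(X^{-1}A_i)=0. \tag{3}
$$

### Uniqueness

**Lemma.** *If $A,X,Y\in\mathbb P$ and $X\ne Y$, then*

$$
\operatorname{Tr}\Bigl[\bigl(g(X^{-1}A)-g(Y^{-1}A)\bigr)\bigl(I-X^{-1}Y\bigr)\Bigr]>0.
$$

*Proof.* Put $P=A^{1/2}X^{-1}A^{1/2}$ and $Q=A^{1/2}Y^{-1}A^{1/2}$. Choose orthonormal eigenbases, so that $P=\sum_jp_ju_ju_j^*$ and $Q=\sum_lq_lv_lv_l^*$. For any functions $\varphi,\psi$, multiplying out gives

$$
\operatorname{Tr}\bigl[\varphi(P)\psi(Q)\bigr]=\sum_{j,l}\varphi(p_j)\psi(q_l)\,|u_j^*v_l|^2. \tag{4}
$$

The similarity $M\mapsto A^{1/2}MA^{-1/2}$ sends $X^{-1}A$, $Y^{-1}A$, $X^{-1}Y$ to $P$, $Q$, $PQ^{-1}$, respectively. By cyclicity and (4), the trace in the lemma therefore equals

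$$
\begin{aligned}
&\operatorname{Tr}\bigl[g(P)-g(Q)-g(P)PQ^{-1}+PQ^{-1}g(Q)\bigr]\\
&\qquad=\sum_{j,l}\bigl(g(p_j)-g(q_l)\bigr)\Bigl(1-\frac{p_j}{q_l}\Bigr)|u_j^*v_l|^2 .
\end{aligned}
$$

Every term is nonnegative because $g$ is decreasing. Since $P\ne Q$, some entry $u_j^*(P-Q)v_l=(p_j-q_l)\,u_j^*v_l$ is nonzero. The corresponding term is positive because $g$ is strictly decreasing. ∎

Suppose that $X\ne Y$ both solve (3). Subtract the two equations, multiply by $I-X^{-1}Y$, and take the trace. The lemma gives

$$
0=\sum_i\omega_i\operatorname{Tr}\Bigl[\bigl(g(X^{-1}A_i)-g(Y^{-1}A_i)\bigr)\bigl(I-X^{-1}Y\bigr)\Bigr]>0,
$$

a contradiction. So (3) has at most one solution.

### Existence

Use the variable $Z=X^{-1}$. By (2),

$$
F(Z^{-1})=\sum_i\omega_i\operatorname{Tr}f\bigl(A_i^{1/2}ZA_i^{1/2}\bigr).
$$

We have $f\ge0$. Also $f(t)\to\infty$ as $t\to0$ or $t\to\infty$, because $|g|$ is bounded away from zero outside $[\frac12,2]$.

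Fix $i$ with $\omega_i>0$. An upper bound on $F(Z^{-1})$ confines the eigenvalues of $A_i^{1/2}ZA_i^{1/2}$ to an interval $[a,b]\subset(0,\infty)$. It therefore confines $Z$ to the compact set $\{Z: aA_i^{-1}\le Z\le bA_i^{-1}\}\subset\mathbb P$. Hence the continuous function $F$ attains its minimum.

For $P\in\mathbb P$ and Hermitian $H$, we have the familiar formula

$$
\frac{d}{ds}\operatorname{Tr}f(P+sH)=\operatorname{Tr}\bigl[f'(P+sH)H\bigr]
\qquad(s\text{ near }0).
$$

It holds for polynomials by cyclicity of the trace. It extends to our $C^1$ function $f$ by approximating $f$ and $f'$, uniformly on a compact interval, by polynomials and their derivatives. Consequently, the gradient of $Z\mapsto F(Z^{-1})$ for the trace inner product is the Hermitian matrix

$$
\sum_i\omega_iA_i^{1/2}f'\bigl(A_i^{1/2}ZA_i^{1/2}\bigr)A_i^{1/2}
=\sum_i\omega_iA_if'(ZA_i)
=-Z^{-1}\sum_i\omega_i\,g(ZA_i). \tag{5}
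$$

Here we used (2) and $g(t)=-tf'(t)$. Since $\mathbb P$ is open in the Hermitian matrices, the gradient vanishes at a minimum. Thus every minimizer of $F$ solves (3). Together with uniqueness, this proves (a).

### Congruence invariance

For invertible $C$,

$$
(C^*XC)^{-1}(C^*A_iC)=C^{-1}(X^{-1}A_i)\,C. \tag{6}
$$

So if $X$ solves (3) for the matrices $A_i$, then $C^*XC$ solves it for the matrices $C^*A_iC$. Part (b) now follows from (a).

### Comparison with the arithmetic mean

Let $X$ be the mean and put $B_i=X^{-1/2}A_iX^{-1/2}$. If $g$ is convex, it has a supporting line at $1$, say $g(t)\ge c(1-t)$ for all $t>0$. Taking $t=2$ shows that $c>0$. By (1) and the spectral theorem,

$$
0=\sum_i\omega_i\,g(B_i)\ge c\Bigl(I-\sum_i\omega_iB_i\Bigr).
$$

Multiplying on the left and right by $X^{1/2}$ gives $X\le\sum_i\omega_iA_i$.

If $g$ is concave, then $g(t)\le c(1-t)$ for some $c$, and taking $t=\frac12$ shows that $c>0$. The same computation gives the reverse inequality. This proves (c) and completes the proof of the theorem. ∎

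## 4. Two complements

Neither of the following results is used above.

### The exact condition for (c)

Part (c) applies, for example, to $g(t)=1-t^p$ for every $p\ge1$, whereas operator concavity requires $1\le p\le 2$. In fact, the supporting line is exactly what is needed.

**Proposition 1.** *Fix $n\ge1$. The inequality $X_g(\omega;A_1,\dots,A_k)\le\sum_i\omega_iA_i$ holds for all weights and all tuples if and only if there is $c>0$ such that $g(t)\ge c(1-t)$ for all $t>0$. The reverse inequality holds for all weights and tuples if and only if there is $c>0$ such that $g(t)\le c(1-t)$ for all $t>0$.*

*Proof.* Sufficiency was shown in the proof of (c). For necessity, put $r(x)=g(x)/(1-x)$, which is positive for $x\ne1$. Given $0<s<1<t$, take $A_1=sI$ and $A_2=tI$, with weights proportional to $-g(t)$ and $g(s)$. Then $I$ solves (3), so $X_g=I$.

The inequality $I\le\omega_1A_1+\omega_2A_2$ is equivalent to $r(t)\le r(s)$. If this holds for all such $s,t$, then $c=\sup_{t>1}r(t)$ works. In the reverse case $r(s)\le r(t)$, and $c=\sup_{0<s<1}r(s)$ works. ∎

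### Geodesic convexity as a consequence

The lemma also yields the convexity property of $F$ from which Hansen's argument starts.

**Proposition 2.** *If $g$ is real analytic, then $F$ is strictly geodesically convex. That is, $s\mapsto F(C^*e^{sH}C)$ is strictly convex on $\mathbb R$ for every invertible $C$ and every Hermitian $H\ne0$.*

*Proof.* By (6), after changing the $A_i$ we may assume that $C=I$. The functions

$$
\phi(s)=F(e^{sH}),\qquad K(s)=\sum_i\omega_i\,g(e^{-sH}A_i)
$$

are real analytic, and (5) gives $\phi'(s)=\operatorname{Tr}[K(s)H]$. For $\varepsilon\neq0$, the lemma with $X=e^{sH}$ and $Y=e^{(s+\varepsilon)H}$ gives

$$
\operatorname{Tr}\bigl[(K(s+\varepsilon)-K(s))(e^{\varepsilon H}-I)\bigr]>0.
$$

Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ yields $\phi''(s)\ge0$.

By the existence proof, the sublevel sets of $F$ are compact, so $\phi(s)\to\infty$ as $s\to\pm\infty$. Thus $\phi$ is not affine on $\mathbb R$, and by analyticity it is not affine on any interval. Hence it is strictly convex. ∎
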